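\documentclass{article}

\title{Frobenius algebra objects in\\quantum group categories at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\ti}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\wP}{\mathsf{P}}
\newcommand{\wQ}{\mathsf{Q}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\Serre}{\mathbb{S}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
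\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\add}{add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
In the fusion category of a simple Lie algebra at a positive integer level, each simple object generates a graded algebra object under the Cartan product. We classify the Frobenius algebras among these and compute their Nakayama morphisms. For the vector representation of $\slie_N$ the Nakayama morphism has order $N$ if $N$ is odd and $2N$ if $N$ is even. This extends a theorem of Grant and Pugh on the Temperley-Lieb category, and corrects a sign in it.

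Every module category turns these algebra objects into ordinary Frobenius algebras, and we give a sharp bound for the order of their Nakayama automorphisms. For $\slie_N$ we read off the exact order from the modular invariant, prove that the algebras are periodic, and obtain higher representation-finite algebras which are fractionally Calabi-Yau.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

The preprojective algebra of a Dynkin quiver is a Frobenius algebra whose Nakayama automorphism squares to the identity \cite{bbk}. This finite order is reflected in the periodicity of the algebra and in the fractional Calabi-Yau property of the quiver \cite{my,g-ser}.

These algebras all come from algebra objects $\Sigma$ in the fusion categories of $\slie_2$, that is, in the reduced Temperley-Lieb categories. Each Dynkin diagram gives a module category, and the associated monoidal functor sends $\Sigma$ to the preprojective algebra \cite{cooper}. Evans and Pugh studied the analogous algebras for $\slie_3$ and found their Nakayama automorphisms graph by graph, using explicit cell systems \cite{ep}. Grant and Pugh proposed working with $\Sigma$ directly \cite{gp}. They defined Frobenius structures with values in an object other than the unit, proved that $\Sigma$ has one in the case of $\slie_2$, and expressed the hope that this approach would simplify the calculations for $\slie_3$.

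In this article we treat all simple Lie algebras, all levels and all weights. Let $\Ccat$ be the fusion category of $\g$ at level $k$, and let $V_\lambda\neq\ti$ be a simple object. The Cartan product makes
\[ \Sigma=\ti\oplus V_\lambda\oplus V_{2\lambda}\oplus\cdots\oplus V_{d\lambda} \]
into an algebra object, where $d\lambda$ is the last multiple of $\lambda$ in the alcove of level $k$.

\begin{thmA}[{Theorems \ref{thm:frob} and \ref{thm:alpha}}]
The algebra $\Sigma$ is Frobenius if and only if either $\lambda=r\omega$ with $\omega$ cominuscule and $r\mid k$, or $(\g,k,\lambda)=(E_8,2,\omega_1)$. Let $n$ be the order of the invertible object $W=V_{d\lambda}$. In the first case the Nakayama morphism has order $n$ if $rn(\omega,\omega)$ is even and $2n$ if it is odd. In the second case it has order $n=2$.
\end{thmA}

For the vector representation of $\slie_N$ this order is $N$ for odd $N$ and $2N$ for even $N$. So for $\slie_3$ it is $3$. For $\slie_2$ it is $4$, whereas the value stated in \cite{gp} is $2$. The difference is a sign in the last line of the calculation there: see Remark \ref{rmk:sign}.

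An indecomposable module category $\M$ over $\Ccat$ turns $\Sigma$ into a finite dimensional $\CC$-algebra $\Pi$. We show that the sign which doubles the order in Theorem A always becomes an inner automorphism of $\Pi$. This is a consequence of modular invariance, and needs no classification of module categories.

\begin{thmB}[{Proposition \ref{prop:nu} and Theorem \ref{thm:order}}]
For every $\M$, the algebra $\Pi$ is self-injective if and only if $\Sigma$ is Frobenius. In that case $\Pi$ has a Nakayama automorphism $\nu$ with $\nu^n=1$. For $\M=\Ccat$ no smaller positive power of $\nu$ is inner.
\end{thmB}

For the vector representation of $\slie_N$ we can say exactly what happens for each $\M$. Let $Z$ be the modular invariant of $\M$, and let $a\geq1$ be minimal such that $Z_{W^a,W^{-a}}\neq0$.

\begin{thmC}[{Theorems \ref{thm:exact}, \ref{thm:periodic} and \ref{thm:rf}}]
Let $\g=\slie_N$ and $\lambda=\omega_1$.
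\begin{enumerate}[(i)]
\item The order of $\nu$ modulo inner automorphisms is $o=\gcd(2,N)\,a$.
\item The algebra $\Pi$ is periodic. If $k\geq2$, its period is exactly $(N+1)o$.
\item If the quiver of $\Pi$ is cyclically $N$-coloured, then $\Pi$ is the higher preprojective algebra of an $(N-1)$-representation-finite algebra whose Serre functor satisfies $\Serre^{k+N}\cong[k(N-1)]$.
\end{enumerate}
\end{thmC}

Over $\CC$, the cases $N=2$ and $N=3$ recover the finite order and periodicity results of \cite{bbk} and \cite{ep}. Periodicity for algebras already known to be higher preprojective, including those of type $A$, is studied in \cite{gi}. Haden found $2$-representation-finite fractionally Calabi-Yau algebras from the type $D$ graphs of $\slie_3$ \cite{haden}.

Some of our tools have close precedents. Frobenius forms valued in an invertible object also occur in \cite{shimizu}, and \cite[Lemma 7.4.5]{ceo} shows that a finite symmetric algebra in a symmetric tensor category has invertible top degree. Proposition \ref{prop:ribbon} extends the known fact that the Nakayama automorphism of a commutative Frobenius algebra in a ribbon category is its twist: see \cite[Proposition 3.2.1]{gr}. The use of Koszul complexes in fusion categories goes back to \cite{cooper}; see also \cite{etingof}.

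\section{Frobenius algebras}

\subsection{Frobenius structures}

Our conventions for monoidal categories are those of \cite{egno}, and we suppress associators. In this section $\Ccat$ is a ribbon category with braiding $\sigma$, twist $\theta$ and pivotal structure $\iota_X:X\to X^{\vee\vee}$. The duality maps are $\ev_X:X^\vee\otimes X\to\ti$ and $\coev_X:\ti\to X\otimes X^\vee$, and $\iota$ gives a further map $\coev'_X:\ti\to X^\vee\otimes X$. The left partial trace of $h:X\otimes Y\to X\otimes Y'$ is
\[ \ptr_X(h)=(\ev_X\otimes1)(1_{X^\vee}\otimes h)(\coev'_X\otimes1):Y\to Y'. \]
We will use the standard identities
\begin{equation}\label{eq:ribbon}
\ev_{X^\vee}(\iota_X\otimes1)=\ev_X\sigma_{X,X^\vee}(\theta_X\otimes1)
\quad\text{and}\quad
\ptr_X(\sigma_{X,X}^{\pm1})=\theta_X^{\pm1}.
\end{equation}

The next two definitions are taken from \cite[Section 2]{gp}. Let $A$ be an algebra in $\Ccat$ with multiplication $m$.

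\begin{definition}
A \emph{Frobenius structure} on $A$ consists of an object $W$ and a map $p:A\to W$ such that, with $\kappa=pm$, the map
\[ \varphi=(\kappa\otimes1_{A^\vee})(1_A\otimes\coev_A):A\to W\otimes A^\vee \]
is an isomorphism.
\end{definition}

\begin{definition}\label{def:nak}
Suppose that $W$ is invertible, and put $f=(\ev_W\otimes1)(1_{W^\vee}\otimes\varphi):W^\vee\otimes A\to A^\vee$. The \emph{Nakayama morphism} is
\[ \alpha=(\iota_A^{-1}\otimes1)(\varphi^\vee)^{-1}f:W^\vee\otimes A\to A\otimes W^\vee. \]
Applying $\alpha$ a total of $j$ times gives $\alpha^j:(W^\vee)^{\otimes j}\otimes A\to A\otimes(W^\vee)^{\otimes j}$. The \emph{order} of $\alpha$ is the least $j\geq1$ for which there is an isomorphism $\xi:(W^\vee)^{\otimes j}\to\ti$ with $(1_A\otimes\xi)\alpha^j(\xi^{-1}\otimes1_A)=1_A$.
\end{definition}

\subsection{Nakayama morphisms}

In a ribbon category, $\alpha$ is determined by the twist and by the failure of $\kappa$ to be commutative.

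\begin{proposition}\label{prop:ribbon}
Let $(W,p)$ be a Frobenius structure on $A$ with $W$ invertible. Suppose that $\kappa\sigma_{A,A}=\kappa(\tau\otimes1_A)$ for an automorphism $\tau$ of the object $A$. Then
\[ \alpha=\sigma_{A,W^\vee}^{-1}\bigl(1_{W^\vee}\otimes(\tau\theta_A)^{-1}\bigr). \]
Moreover $(1\otimes\xi)\alpha^j(\xi^{-1}\otimes1)=(\tau\theta_A)^{-j}$ for every isomorphism $\xi:(W^\vee)^{\otimes j}\to\ti$.
\end{proposition}
\begin{proof}
Let $b=\ev_A(f\otimes1_A)$. By a triangle identity, $b=\ev_W(1_{W^\vee}\otimes\kappa)$. The dual map $\varphi^\vee$ is characterised by $\ev_A(\varphi^\vee\otimes1_A)=\ev_{A^\vee}(1\otimes f)$, and by definition $f=\varphi^\vee(\iota_A\otimes1)\alpha$. Hence
\[ b=\ev_{A^\vee}(\iota_A\otimes f)(\alpha\otimes1_A). \]
Now \eqref{eq:ribbon}, naturality of $\sigma$ and the hexagon axiom give
\begin{align*}
\ev_{A^\vee}(\iota_A\otimes f)
&=b\,\sigma_{A,W^\vee\otimes A}(\theta_A\otimes1\otimes1)\\
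&=b\,(1\otimes\sigma_{A,A})(\sigma_{A,W^\vee}\otimes1)(\theta_A\otimes1\otimes1)\\
&=b\,(1\otimes\tau\theta_A\otimes1)(\sigma_{A,W^\vee}\otimes1).
\end{align*}
So $b=b(g\otimes1_A)$, where $g=(1\otimes\tau\theta_A)\sigma_{A,W^\vee}\alpha$. By duality $f=fg$, and $f$ is invertible, so $g=1$. This is the first formula.

By naturality and the hexagon axiom, $\alpha^j=\sigma^{-1}_{A,(W^\vee)^{\otimes j}}(1\otimes(\tau\theta_A)^{-j})$. Conjugating by $\xi$ replaces the braiding by $\sigma_{A,\ti}^{-1}=1_A$.
\end{proof}

\section{Quantum group categories}

\subsection{Cartan products}

Let $\g$ be a complex simple Lie algebra with weight lattice $\wP$, root lattice $\wQ$, highest root $\beta_0$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. We normalise the invariant form by $(\beta_0,\beta_0)=2$ and number the fundamental weights $\omega_j$ as in Bourbaki. Fix $k\geq1$, and put
\[ \ell=k+h^\vee,\qquad q^x=\exp(\pi\sqrt{-1}\,x/\ell),\qquad \wP_k=\{\mu\in\wP\text{ dominant}:(\mu,\beta_0)\leq k\}. \]
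From now on $\Ccat=\Ccat(\g,k)$ is the category of tilting modules for the quantum group of $\g$ at this root of unity, modulo negligible morphisms. We need the following facts, for which see \cite{ap}, \cite[Section 3.3]{bk} and \cite{sawin}.
\begin{itemize}
\item For $\mu\in\wP_k$ the Weyl module $V_\mu$ is simple and tilting. These modules give the simple objects of $\Ccat$, and all other indecomposable tilting modules become zero in $\Ccat$.
\item On highest weight vectors the braiding is $\sigma(v_\mu\otimes v_\eta)=q^{(\mu,\eta)}v_\eta\otimes v_\mu$. The twist of $V_\mu$ is $\theta_\mu=q^{(\mu,\mu+2\rho)}$.
\item The category $\Ccat$ is modular, and its dimensions are the Frobenius-Perron dimensions. So an object is invertible if and only if it has dimension $1$.
\item There are no higher extensions between tilting modules.
\end{itemize}

Fix $0\neq\lambda\in\wP_k$, and let $d\geq1$ be maximal such that $d\lambda\in\wP_k$. Write $\Sigma_i=V_{i\lambda}$ for $0\leq i\leq d$. If $i+j\leq d$ then $(i+j)\lambda$ is the highest weight of the tilting module $\Sigma_i\otimes\Sigma_j$, so $\Sigma_{i+j}$ is a direct summand. Let
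\[ m_{i,j}:\Sigma_i\otimes\Sigma_j\to\Sigma_{i+j} \]
be the projection, scaled so that $v_{i\lambda}\otimes v_{j\lambda}\mapsto v_{(i+j)\lambda}$. It is a split epimorphism, so it remains nonzero in $\Ccat$. Put $m_{i,j}=0$ if $i+j>d$.

\begin{lemma}\label{lem:algebra}
The maps $m_{i,j}$ make $\Sigma=\bigoplus_{i=0}^d\Sigma_i$ into a graded algebra in $\Ccat$, generated in degree $1$. They satisfy
\[ m_{j,i}\,\sigma_{\Sigma_i,\Sigma_j}=q^{ij(\lambda,\lambda)}m_{i,j}. \]
\end{lemma}
\begin{proof}
A module map to the simple module $V_\mu$ which vanishes on the $\mu$-weight space is not surjective, so it is zero. Associativity and the displayed identity can therefore be checked on tensor products of highest weight vectors, where they are clear. If the total degree exceeds $d$, both sides of each identity vanish. Generation in degree $1$ holds because each $m_{1,i}$ with $i<d$ is a split epimorphism.
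\end{proof}

\subsection{Twisted Frobenius structures}

A fundamental weight $\omega$ is \emph{cominuscule} if the corresponding simple root has coefficient $1$ in $\beta_0$. Then $(\omega,\beta)\in\{0,1\}$ for every positive root $\beta$, and $(\omega,\beta_0)=1$. Identify weights with coweights using the form. Then $0$ and the cominuscule weights are coset representatives for the coroot lattice $\wQ^\vee$ in the coweight lattice $\wP^\vee$.

\begin{theorem}[Fuchs \cite{fuchs}]\label{thm:fuchs}
If $(\g,k)\neq(E_8,2)$, the assignment $\omega\mapsto V_{k\omega}$ on these representatives is an isomorphism from $\wP^\vee/\wQ^\vee$ to the group of invertible objects of $\Ccat$. For $(E_8,2)$ that group has order $2$ and is generated by $V_{\omega_1}$.
\end{theorem}

\begin{theorem}\label{thm:frob}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\Sigma$ has a Frobenius structure;
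\item $\Sigma_d$ is invertible;
\item $\lambda=r\omega$ with $\omega$ cominuscule and $r\mid k$, or $(\g,k,\lambda)=(E_8,2,\omega_1)$.
\end{enumerate}
When they hold, the only Frobenius structure up to isomorphism is the projection $p:\Sigma\to\Sigma_d$.
\end{theorem}
\begin{proof}
Let $(W,p)$ be a Frobenius structure. As $\Sigma\cong W\otimes\Sigma^\vee$, we have $\dim W=1$, so $W$ is invertible. The $\Sigma_i$ are pairwise non-isomorphic simple objects, so $p$ is an isomorphism on one summand $\Sigma_i$ and vanishes on the others. If $i<d$ then $\kappa$ vanishes on $\Sigma_d\otimes\Sigma$, so $\varphi$ vanishes on $\Sigma_d$, which is impossible. This proves (ii) and the uniqueness statement.

Conversely, suppose that $W=\Sigma_d$ is invertible and let $p$ be the projection. Then $\varphi$ is the direct sum of the maps $\Sigma_i\to W\otimes\Sigma_{d-i}^\vee$ which correspond to the $m_{i,d-i}$ under duality. These are nonzero maps between simple objects, so they are isomorphisms.

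Finally, $d\lambda=k\omega$ holds for a cominuscule weight $\omega$ exactly when $\lambda=r\omega$ with $r\mid k$. So (ii) and (iii) are equivalent by Theorem \ref{thm:fuchs}.
\end{proof}

When $\Sigma$ is Frobenius we write $W=\Sigma_d$, we let $n$ be the order of $W$, and we put
\[ \zeta=q^{(\lambda,\,d\lambda+2\rho)}. \]
All of our Nakayama calculations reduce to the identity
\begin{equation}\label{eq:zeta}
\theta_{i\lambda}\,q^{i(d-i)(\lambda,\lambda)}=q^{i^2(\lambda,\lambda)+i(\lambda,2\rho)+i(d-i)(\lambda,\lambda)}=\zeta^i.
\end{equation}

Table \ref{tab} lists the cominuscule weights. In each row $n(\omega,\omega)$ is an integer. In the rows where it can be odd, we also record an integer $b$ with $b(\wP,\wP)\subseteq\ZZ$, for use in Lemma \ref{lem:sign}.

\begin{table}[ht]
\[
\begin{array}{l|l|c|c|l|c}
\g&\omega&(\omega,\omega)&n&n(\omega,\omega)\text{ is odd}&b\\\hline
A_{N-1}&\omega_j&j(N-j)/N&N/\gcd(N,j)&N\text{ even, }j\text{ odd}&N\\
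B_t&\omega_1&1&2&\text{never}&\\
C_t&\omega_t&t/2&2&t\text{ odd}&2\\
D_t&\omega_1&1&2&\text{never}&\\
D_t,\ t\text{ even}&\omega_{t-1},\omega_t&t/4&2&t\equiv2\bmod4&2\\
D_t,\ t\text{ odd}&\omega_{t-1},\omega_t&t/4&4&\text{always}&4\\
E_6&\omega_1,\omega_6&4/3&3&\text{never}&\\
E_7&\omega_7&3/2&2&\text{always}&2
\end{array}
\]
\caption{Cominuscule weights.}\label{tab}
\end{table}

\begin{theorem}\label{thm:alpha}
Suppose that $\Sigma$ is Frobenius. Then its Nakayama morphism restricts to $\zeta^{-i}\sigma_{\Sigma_i,W^\vee}^{-1}$ on $W^\vee\otimes\Sigma_i$. If $\lambda=r\omega$ with $\omega$ cominuscule, then
\[ \zeta=\exp\bigl(\pi\sqrt{-1}\,r(\omega,\omega)\bigr), \]
and $\alpha$ has order $n$ if $rn(\omega,\omega)$ is even and $2n$ otherwise. In the $E_8$ case $\zeta=-1$ and $\alpha$ has order $2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:algebra}, Proposition \ref{prop:ribbon} applies with $\tau$ acting on $\Sigma_i$ by $q^{i(d-i)(\lambda,\lambda)}$. By \eqref{eq:zeta}, $\tau\theta_\Sigma$ acts on $\Sigma_i$ by $\zeta^i$. This gives the formula for $\alpha$. As $d\geq1$, it also shows that the order of $\alpha$ is the least positive multiple $j$ of $n$ with $\zeta^j=1$.

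For a cominuscule weight we have
\[ (\omega,2\rho)=\sum_{\beta>0}(\omega,\beta)=\sum_{\beta>0}(\omega,\beta)^2=h^\vee(\omega,\omega), \]
where the last equality is the usual expression of the Killing form in terms of the normalised form. Hence $(\lambda,d\lambda+2\rho)=r(\omega,k\omega+2\rho)=r\ell(\omega,\omega)$. This gives $\zeta$, and so $\zeta^n=(-1)^{rn(\omega,\omega)}$. In the $E_8$ case $d=1$, $\ell=32$ and $(\omega_1,\omega_1+2\rho)=96$, so $\zeta=-1$.
\end{proof}

\begin{example}\label{ex:sln}
For $\g=\slie_N$ and $\lambda=\omega_1$ we have $d=k$, $n=N$ and $\zeta=\exp(\pi\sqrt{-1}(N-1)/N)$. At every level, $\alpha$ has order $N$ if $N$ is odd and $2N$ if $N$ is even.
\end{example}

\begin{remark}\label{rmk:sign}
For $N=2$ the category $\Ccat$ is monoidally equivalent to the reduced Temperley-Lieb category of \cite{gp}, with loop value $\delta=-q-q^{-1}$, and $\Sigma$ is the algebra considered there. The two pivotal structures differ by $(-1)^i$ on $\Sigma_i$, which does not affect $\alpha^2$. So $\alpha^2$ acts on $\Sigma_i$ by $(-1)^i$, and $\alpha$ has order $4$.

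The calculation of $\alpha^2$ in \cite[Section 3.3]{gp} arrives at the scalar $t^{i(2k+4)}$, where $t=\exp(\pi\sqrt{-1}/(2k+4))$, and evaluates it as $1$. In fact $t^{2k+4}=-1$, so that scalar agrees with ours. The sign can also be seen by hand when $k=1$. Then $\delta=-1$, and in the conventions of \cite{gp} the map $\alpha$ is the identity on $\Sigma_1\otimes\Sigma_1$. Take $\xi=\cap$, so that $\xi^{-1}=\delta^{-1}\cup$. On $\Sigma_1$ the composite in Definition \ref{def:nak} is $\delta^{-1}(1\otimes\cap)(\cup\otimes1)=-1$.
\end{remark}

\section{Module categories}

\subsection{Module traces}

Let $\M$ be an indecomposable finite semisimple left $\Ccat$-module category. Let $M=\bigoplus_vM_v$ be the sum of its simple objects, and let $S=\End(M)^{\mathrm{op}}=\bigoplus_v\CC e_v$. Put
\[ G(Y)=\Hom_\M(M,Y\otimes M). \]
Then $G$ is an exact and faithful monoidal functor from $\Ccat$ to $S$-bimodules. Its structure isomorphism $G(Y)\otimes_SG(Y')\to G(Y\otimes Y')$ is $f\otimes g\mapsto(1_Y\otimes g)f$.

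\begin{definition}
Let $\Pi=G(\Sigma)$. This is a finite dimensional graded $\CC$-algebra with $\Pi_i=G(\Sigma_i)$ and product $f\cdot g=(m\otimes1_M)(1\otimes g)f$.
\end{definition}

Note that $\Pi$ is generated by $\Pi_0=S$ and $\Pi_1$, and that its radical is $\Pi_{>0}$.

A \emph{module trace} on $\M$ is a family of linear maps $\tr_L:\End(L)\to\CC$, for $L\in\M$, with three properties. First, $\tr(fg)=\tr(gf)$. Second, the pairings $(f,g)\mapsto\tr(fg)$ on $\Hom(L',L)\times\Hom(L,L')$ are perfect. Third, $\tr_{X\otimes L}=\tr_L\circ\ptr_X$ for all $X\in\Ccat$, where $\ptr_X$ is defined by the same formula as before.

\begin{theorem}[Schaumann \cite{schaumann}]\label{thm:trace}
Over a spherical fusion category whose dimensions are the Frobenius-Perron dimensions, every indecomposable module category admits a module trace. It is equivalent to the category of modules over a special haploid symmetric Frobenius algebra.
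\end{theorem}

We fix a module trace on $\M$.

\subsection{Nakayama automorphisms}

For $U\in\Ccat$, the functor $U\otimes-$ on $\M$ is a module functor in two ways. We write $F_U^\pm$ for these module functors, whose structure maps $U\otimes Y\otimes L\to Y\otimes U\otimes L$ are
\[ s^+_Y=\sigma_{U,Y}\otimes1_L\qquad\text{and}\qquad s^-_Y=\sigma_{Y,U}^{-1}\otimes1_L. \]
Suppose that $U$ is invertible. Then $U\otimes-$ permutes the simple objects of $\M$, so we can choose an isomorphism $w:U\otimes M\to M$. For $f\in\Pi$ define
\[ \gamma^\pm_{U,w}(f)=(1_\Sigma\otimes w)\,s^\pm_\Sigma\,(1_U\otimes f)\,w^{-1}. \]
For $z\in\CC^\times$, let $\tau_z$ be the automorphism of $\Pi$ which acts on $\Pi_i$ by $z^i$. It commutes with all graded automorphisms.

\begin{lemma}\label{lem:gamma}
Let $U$ and $U'$ be invertible.
\begin{enumerate}[(i)]
\item $\gamma^\pm_{U,w}$ is a graded algebra automorphism. Its class $\gamma^\pm_U$ in $\Out(\Pi)$ is independent of $w$, and $U\mapsto\gamma^\pm_U$ is a group homomorphism for each choice of sign.
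\item If the double braiding $\sigma_{V_\lambda,U}\sigma_{U,V_\lambda}$ is the scalar $z$, then $\gamma^+_{U,w}=\tau_z\gamma^-_{U,w}$.
\item If $F^+_U\cong F^-_{U'}$ as module functors, then $\gamma^+_U=\gamma^-_{U'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\gamma^\pm_{U,w}$ is bijective and preserves degrees. It is multiplicative by naturality of the braiding and the hexagon axiom. Replacing $w$ by $xw$, with $x\in S^\times$, replaces $\gamma^\pm_{U,w}(f)$ by $x^{-1}\cdot\gamma^\pm_{U,w}(f)\cdot x$. The other hexagon axiom gives $\gamma^\pm_{U,w}\gamma^\pm_{U',w'}=\gamma^\pm_{U\otimes U',w(1\otimes w')}$. This proves (i). In (ii), the two sides agree on $\Pi_0$ and $\Pi_1$. For (iii), an isomorphism $h:F^+_U\to F^-_{U'}$ gives $\gamma^+_{U,w'h_M}=\gamma^-_{U',w'}$.
\end{proof}

A \emph{Frobenius form} on $\Pi$ is a linear map $\varepsilon:\Pi\to\CC$ such that $\varepsilon(f\cdot g)$ is a nondegenerate pairing. Its \emph{Nakayama automorphism} $\nu$ is defined by $\varepsilon(\nu(f)\cdot g)=\varepsilon(g\cdot f)$.

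\begin{proposition}\label{prop:nu}
If $\Pi$ is self-injective then $\Sigma$ is Frobenius. Conversely, suppose that $\Sigma$ is Frobenius, and choose an isomorphism $w:W\otimes M\to M$. Then
\[ \varepsilon(f)=\tr_M\bigl(w(p\otimes1)f\bigr) \]
is a Frobenius form on $\Pi$, with Nakayama automorphism
\[ \nu=\tau_\zeta^{-1}\gamma^+_{W,w}=\tau_\zeta\,\gamma^-_{W,w}. \]
\end{proposition}
\begin{proof}
The space $\Pi_de_v$ lies in the socle of $\Pi e_v$, and its dimension is the length of $\Sigma_d\otimes M_v$. If $\Pi$ is self-injective, this socle is one-dimensional, so $\Sigma_d\otimes M_v\cong M_{v'}$ for some $v'$. Taking traces of identity maps gives $\dim(\Sigma_d)\tr(e_v)=\tr(e_{v'})$. Choosing $v$ with $|\tr(e_v)|$ maximal, we get $\dim\Sigma_d\leq1$. So $\Sigma_d$ is invertible, and Theorem \ref{thm:frob} applies.

Now suppose that $\Sigma$ is Frobenius, and let $i+j=d$. The map $\Sigma_j\to\Sigma_i^\vee\otimes W$ corresponding to $m_{i,j}$ is a nonzero map between simple objects, so it is an isomorphism. Hence $g\mapsto w(m_{i,j}\otimes1)(1\otimes g)$ is a bijection $\Pi_j\to\Hom(\Sigma_i\otimes M,M)$. The trace pairs the latter space perfectly with $\Pi_i$, so $\varepsilon$ is a Frobenius form.

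Let $f\in\Pi_i$ and $g\in\Pi_j$, and write $\gamma=\gamma^+_{W,w}$. Put
\[ y=(1_{\Sigma_j}\otimes f)g\qquad\text{and}\qquad h=\sigma_{W,\Sigma_i}(m_{i,j}\otimes1_{\Sigma_i}). \]
Using cyclicity of the trace and then the partial trace property, we get
\begin{align*}
\varepsilon(\gamma(f)\cdot g)
&=\tr_{\Sigma_i\otimes M}\bigl(\gamma(f)\,w\,(m_{i,j}\otimes1)(1\otimes g)\bigr)\\
&=\tr_{\Sigma_i\otimes M}\bigl((1_{\Sigma_i}\otimes w)(h\otimes1_M)(1_{\Sigma_i}\otimes y)\bigr)\\
&=\tr_M\bigl(w\,(\ptr_{\Sigma_i}(h)\otimes1_M)\,y\bigr).
\end{align*}
By naturality, $h=(1\otimes m_{i,j})(\sigma_{\Sigma_i,\Sigma_i}\otimes1)(1\otimes\sigma_{\Sigma_j,\Sigma_i})$. So \eqref{eq:ribbon}, Lemma \ref{lem:algebra} and \eqref{eq:zeta} give
\[ \ptr_{\Sigma_i}(h)=\theta_{i\lambda}\,m_{i,j}\,\sigma_{\Sigma_j,\Sigma_i}=\zeta^im_{j,i}. \]
Therefore $\varepsilon(\gamma(f)\cdot g)=\zeta^i\varepsilon(g\cdot f)$, which is the first formula for $\nu$. Repeating the calculation with the reverse braiding inverts both scalars on the left of \eqref{eq:zeta}, and gives the second formula.
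\end{proof}

\subsection{Modular invariants}

For simple objects $U$ and $U'$ of $\Ccat$, let $Z_{U,U'}=\dim\Hom(F^+_U,F^-_{U'})$, where the maps are natural transformations of module functors. If $U$ and $U'$ are invertible then both functors are simple, because $\M$ is indecomposable. In that case $Z_{U,U'}\neq0$ means that $F^+_U\cong F^-_{U'}$. In particular $Z_{\ti,\ti}=1$.

The following theorem was proved for subfactors in \cite{bek}, and for special symmetric Frobenius algebras in modular categories in \cite[Section 5]{frs}. See \cite[Section 5]{ostrik} for the formulation with module functors. It applies to $\M$ by Theorem \ref{thm:trace}.

\begin{theorem}\label{thm:modinv}
The matrix $Z$ commutes with the unitary modular matrix $\mS$ of $\Ccat$, and $Z_{U,U'}=0$ unless $\theta_U=\theta_{U'}$.
\end{theorem}

We use this to remove the sign $\zeta^n$. The computation of $Z_{J,J}$ below is a standard simple current argument: compare \cite{gannon}.

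\begin{lemma}\label{lem:sign}
Suppose that $\Sigma$ is Frobenius and $\zeta^n=-1$. Then $\tau_{-1}$ is an inner automorphism of $\Pi$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:alpha}, $\lambda=r\omega$ with both $r$ and $n(\omega,\omega)$ odd. Take $b$ from Table \ref{tab}. In each case $b(\omega,\omega)$ is odd. For $\mu\in\wP$ define
\[ \chi(\mu)=(-1)^{b(\mu,\mu)}. \]
Then $\chi(\lambda)=-1$. Since $b(\wP,\wP)\subseteq\ZZ$, the map $\chi$ is a homomorphism. It is trivial on $\wQ$, because $(\beta,\beta)=2(\beta,\rho)$ for each simple root $\beta$. So $\chi$ defines a $\ZZ/2$-grading of $\Ccat$. Also $b(\mu,2\rho)$ is even, so $\chi(\mu)=\theta_\mu^{b\ell}$ for $\mu\in\wP_k$. By Theorem \ref{thm:modinv}, $Z_{\mu,\eta}\neq0$ implies $\chi(\mu)=\chi(\eta)$.

In a modular category, every character of the universal grading group is given by the double braiding with an invertible object \cite[Section 6]{gn}. So there is an invertible object $J$ whose double braiding with $V_\mu$ is $\chi(\mu)$ for all $\mu$. Thus $\mS_{J,\mu}=\chi(\mu)\mS_{\ti,\mu}$. From $Z=\mS Z\mS^{-1}$ we get
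\[ Z_{J,J}=\sum_{\mu,\eta}\chi(\mu)\chi(\eta)\,\mS_{\ti,\mu}Z_{\mu,\eta}\overline{\mS_{\ti,\eta}}
=\sum_{\mu,\eta}\mS_{\ti,\mu}Z_{\mu,\eta}\overline{\mS_{\ti,\eta}}=Z_{\ti,\ti}=1. \]
By Lemma \ref{lem:gamma}(iii) we have $\gamma^+_J=\gamma^-_J$, and by Lemma \ref{lem:gamma}(ii) we have $\gamma^+_J=\tau_{-1}\gamma^-_J$. So $\tau_{-1}$ is trivial in $\Out(\Pi)$.
\end{proof}

The following observation will be used twice. If a graded automorphism $\phi$ satisfies $\phi(f)\cdot x=x\cdot f$ for a unit $x\in\Pi$ and all $f$, then the same equation holds for the degree $0$ part of $x$. So graded inner automorphisms are conjugations by elements of $S^\times$.

\begin{theorem}\label{thm:order}
Suppose that $\Sigma$ is Frobenius. Then $\Pi$ has a Frobenius form, supported in degree $d$, whose Nakayama automorphism satisfies $\nu^n=1$. If $\M=\Ccat$, then $\nu$ has order exactly $n$ in $\Out(\Pi)$.
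\end{theorem}
\begin{proof}
Start with $\varepsilon$ and $\nu$ as in Proposition \ref{prop:nu}. By Lemma \ref{lem:gamma}(i), the class of $\nu^n$ in $\Out(\Pi)$ is that of $\tau_\zeta^{-n}$. As $\zeta^n=\pm1$, this class is trivial by Lemma \ref{lem:sign}. So there is $x\in S^\times$ with $\nu^n(f)=x\cdot f\cdot x^{-1}$ for all $f$.

Putting $g=1$ in the definition of $\nu$ shows that $\varepsilon\nu=\varepsilon$. Hence, for all $f$,
\[ \varepsilon(f)=\varepsilon(x\cdot f\cdot x^{-1})=\varepsilon(\nu(x)^{-1}\cdot x\cdot f), \]
and so $\nu(x)=x$. Since $S$ is a product of copies of $\CC$, there is a polynomial $y$ in $x$ with $y^n=x^{-1}$. Then $\nu(y)=y$. The Frobenius form $f\mapsto\varepsilon(y^{-1}\cdot f)$ has Nakayama automorphism $f\mapsto y\cdot\nu(f)\cdot y^{-1}$, whose $n$th power is the identity.

Finally, $\nu$ permutes the idempotents $e_v$ as $W\otimes-$ permutes the objects $M_v$, while graded inner automorphisms fix each $e_v$. For $\M=\Ccat$ this permutation has order $n$.
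\end{proof}

\section{Higher preprojective algebras}

In this section $\g=\slie_N$ with $N\geq2$, and $\lambda=\omega_1$, as in Example \ref{ex:sln}. We write $X=V_{\omega_1}$. Then $\ell=k+N$, every simple object is a summand of a tensor power of $X$, and $\ti$ is a summand of $X^{\otimes N}$. For $N=2$ the algebras $\Pi$ are the preprojective algebras of Dynkin type \cite{cooper}, and for $N=3$ they are the almost Calabi-Yau algebras of \cite{ep}. We take $\nu$ with $\nu^N=1$, as in Theorem \ref{thm:order}.

\subsection{The exact order}

We first prove a converse to Lemma \ref{lem:gamma}(iii).

\begin{lemma}\label{lem:converse}
Let $U$ and $U'$ be invertible, and suppose that $\gamma^+_U=\tau_z\gamma^-_{U'}$ in $\Out(\Pi)$. Then $z^N=1$. If $z=1$, then $F^+_U\cong F^-_{U'}$.
\end{lemma}
\begin{proof}
Changing $w$ by an element of $S^\times$, we may assume that $\gamma^+_{U,w}=\tau_z\gamma^-_{U',w'}$. Put $h_M=(w')^{-1}w:U\otimes M\to U'\otimes M$. In degree $0$ our equation says that $h_M$ commutes with $\End(M)$. So $h_M$ extends to a natural isomorphism $h:U\otimes-\to U'\otimes-$. In degree $1$ it says that, for all $f:M\to X\otimes M$,
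\[ (1_X\otimes h_M)\,s^+_X\,(1\otimes f)=z\,s^-_X\,(1\otimes f)\,h_M=z\,s^-_X\,h_{X\otimes M}\,(1\otimes f). \]
The maps $f$ are jointly epimorphic, so $(1_X\otimes h_L)s^+_X=z\,s^-_Xh_{X\otimes L}$ for $L=M$, and hence for all $L\in\M$. By the hexagon axiom and naturality,
\[ (1_Y\otimes h_L)\,s^+_Y=z^t\,s^-_Y\,h_{Y\otimes L} \]
for every summand $Y$ of $X^{\otimes t}$. Taking $Y=\ti$ and $t=N$ gives $z^N=1$. If $z=1$, the equation says that $h$ is a map of module functors.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $a\geq1$ be minimal such that $Z_{W^a,W^{-a}}\neq0$. The order of $\nu$ in $\Out(\Pi)$ is
\[ o=\begin{cases}a&\text{if $N$ is odd},\\2a&\text{if $N$ is even}.\end{cases} \]
\end{theorem}
\begin{proof}
We work in $\Out(\Pi)$. The two formulas of Proposition \ref{prop:nu} give $\nu^j=\tau_\zeta^{-j}\gamma^+_{W^j}=\tau_\zeta^j\gamma^-_{W^j}$, so $\nu^{2j}=\gamma^+_{W^j}\gamma^-_{W^j}$. Hence $\nu^{2j}=1$ if and only if $\gamma^+_{W^j}=\gamma^-_{W^{-j}}$. By Lemmas \ref{lem:gamma}(iii) and \ref{lem:converse}, this happens if and only if $Z_{W^j,W^{-j}}\neq0$. So $\nu^2$ has order $a$.

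If $N$ is odd then $\nu$ has odd order, which therefore equals $a$. Suppose that $N$ is even and $\nu^j=1$. Then $\gamma^+_{W^j}=\tau_{\zeta^j}\gamma^-_\ti$, so $\zeta^{jN}=1$ by Lemma \ref{lem:converse}. As $\zeta^N=-1$, the integer $j$ is even. So the order is $2a$.
\end{proof}

\begin{example}
The algebra $\Pi$ is symmetric if and only if $N$ is odd and $Z_{W,W^{-1}}\neq0$. For $N=2$ we always have $o=2$. For any $N$, the identity invariant gives $o=N$, and the charge conjugation invariant gives $o=\gcd(2,N)$.
\end{example}

\subsection{Periodicity}

We return briefly to modules over the quantum group. Let $R\subset X\otimes X$ be the eigenspace on which $\sigma_{X,X}$ acts by $-q^{-1-1/N}$. The quotient $\Sym$ of the tensor algebra of $X$ by $R$ is the quantum polynomial ring in $N$ variables. Put $\ext0=\ti$, $\ext1=X$ and
\[ \ext j=\bigcap_{i=0}^{j-2}X^{\otimes i}\otimes R\otimes X^{\otimes(j-2-i)}\qquad(j\geq2). \]
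Then $\ext j\cong V_{\omega_j}$ for $0<j<N$, while $\ext N\cong\ti$ and $\ext j=0$ for $j>N$.

For $j<\ell$ the quantum factorial $[j]!$ is nonzero, so $\Sym^j$ and $\ext j$ are direct summands of $X^{\otimes j}$, and so are tilting. Moreover $\Sym^j$ is the dual Weyl module of highest weight $j\omega_1$, which is indecomposable. Its image in $\Ccat$ is therefore $\Sigma_j$ if $j\leq k$, and zero if $k<j<\ell$. In these degrees the multiplication of $\Sym$ induces that of $\Sigma$.

Let $K_j=G(\ext j)$, viewed inside $\Pi_1^{\otimes j}$. In this subsection, unadorned tensor products of bimodules are over $S$.

\begin{lemma}\label{lem:koszul}
The complex
\[ 0\to\Pi\otimes K_N\to\cdots\to\Pi\otimes K_1\to\Pi\to S\to0, \]
with differential $x\otimes a_1\otimes\cdots\otimes a_j\mapsto xa_1\otimes a_2\otimes\cdots\otimes a_j$, is exact except at $\Pi\otimes K_N$, where its homology is $\Pi_k\otimes K_N$. That is, $\Pi$ is $(k,N)$-Koszul in the sense of \cite{bbk}.
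\end{lemma}
\begin{proof}
The algebra $\Sym$ has a PBW basis, so it is Koszul \cite{priddy}. Hence the complex with terms $\Sym^{t-j}\otimes\ext j$ is exact for each total degree $t>0$. If $t<\ell$, this is a bounded exact complex of tilting modules. It is contractible, as there are no higher extensions between its terms. So it stays exact when we pass to $\Ccat$ and apply $G$. This proves exactness in total degrees $0<t<\ell$, and degree $0$ is clear. The only nonzero term of total degree at least $\ell=k+N$ is $\Pi_k\otimes K_N$.
\end{proof}

Choose a basis of each $e_u\Pi_1e_v$, and call its elements the \emph{arrows} from $u$ to $v$. This defines the quiver of $\Pi$. Choose a nonzero map $\Delta:\ti\to\ext N\subset X^{\otimes N}$ and put
\[ \varpi=\sum_v\tr(e_v)\,(\Delta\otimes1_{M_v})\in K_N. \]
Then $\varpi$ commutes with $S$, and it freely generates $K_N$ as a left $S$-module. Define $a^*\in K_{N-1}$ by $\varpi=\sum_aa\otimes a^*$, where $a$ runs over the arrows. The next lemma says that $\varpi$ is a superpotential in the sense of \cite{bsw}.

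\begin{lemma}\label{lem:potential}
The elements $a^*$ form a basis of $K_{N-1}$, and $\varpi=(-1)^{N-1}\sum_aa^*\otimes a$.
\end{lemma}
\begin{proof}
As $\ext{N-1}\cong X^\vee$, the nonzero map $\Delta:\ti\to X\otimes\ext{N-1}$ is a coevaluation. So is its image under $G$, and this gives the first claim.

For an arrow $a$ starting at $u$, let $\bar a:X\otimes M\to M$ be the map with $\bar aa=e_u$ and $\bar aa'=0$ for all other arrows $a'$. Write
\[ [a_1\cdots a_j]=\bar a_1(1_X\otimes\bar a_2)\cdots(1_{X^{\otimes(j-1)}}\otimes\bar a_j):X^{\otimes j}\otimes M\to M. \]
The coefficient of $a_1\otimes\cdots\otimes a_N$ in $\varpi$ is $\tr_M([a_1\cdots a_N](\Delta\otimes1_M))$. Moving $\bar a_1$ around the trace, we see that this equals
\begin{align*}
&\tr_{X\otimes M}\bigl((1_X\otimes[a_2\cdots a_Na_1])(\Delta\otimes1_X\otimes1_M)\bigr)\\
&\qquad=\tr_M\bigl([a_2\cdots a_Na_1](\ptr_X(\Delta\otimes1_X)\otimes1_M)\bigr).
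\end{align*}
So it is enough to show that $\ptr_X(\Delta\otimes1_X)=(-1)^{N-1}\Delta$. By naturality,
\[ \Delta\otimes1_X=\sigma_{X,X^{\otimes N}}(1_X\otimes\Delta)=(1_X\otimes\sigma_{X,X^{\otimes(N-1)}})(\sigma_{X,X}\otimes1)(1_X\otimes\Delta). \]
By \eqref{eq:ribbon}, its partial trace is $\theta_{\omega_1}\,\sigma_{X,X^{\otimes(N-1)}}\Delta$. Each of the $N-1$ crossings acts on $\Delta$ by $-q^{-(N+1)/N}$, and $\theta_{\omega_1}=q^{(N-1)(N+1)/N}$. The product of these scalars is $(-1)^{N-1}$.
\end{proof}

Let $\Pi^e=\Pi\otimes_\CC\Pi^{\mathrm{op}}$, and let $\Omega$ be the syzygy in minimal projective resolutions. The \emph{period} of $\Pi$ is the least $t\geq1$ with $\Omega^t\Pi\cong\Pi$ as bimodules. Write $\Pi_\nu$ for the regular bimodule with its right action twisted by $\nu$.

\begin{theorem}\label{thm:periodic}
There are isomorphisms of bimodules
\[ \Omega^{N+1}\Pi\cong\Hom_{\Pi^e}(\Pi,\Pi^e)\cong\Pi_\nu. \]
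The period of $\Pi$ divides $(N+1)o$, and so divides $N(N+1)$. If $k\geq2$, it equals $(N+1)o$.
\end{theorem}
\begin{proof}
Let $P_j=\Pi\otimes K_j\otimes\Pi$ for $0\leq j\leq N$. Define $d_j:P_j\to P_{j-1}$ by restricting the map
\[ x\otimes a_1\cdots a_j\otimes y\;\mapsto\;xa_1\otimes a_2\cdots a_j\otimes y+(-1)^jx\otimes a_1\cdots a_{j-1}\otimes a_jy, \]
where we omit the tensor signs between arrows. Multiplication vanishes on $K_2$, so we obtain a complex $P_N\to\cdots\to P_0\to\Pi\to0$. Its terms are projective right $\Pi$-modules, and applying $-\otimes_\Pi S$ gives the complex of Lemma \ref{lem:koszul}. By Nakayama's lemma and induction from the right, it is exact at $\Pi,P_0,\ldots,P_{N-1}$. Each $d_j$ lands in the radical, so this is the start of a minimal projective bimodule resolution. Thus $\Omega^{N+1}\Pi=\ker d_N$.

Use $\varpi$ to identify $P_N$ with $\bigoplus_v\Pi e_v\otimes_\CC e_v\Pi\subset\Pi\otimes_\CC\Pi$. By Lemma \ref{lem:potential},
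\[ d_N(x\otimes\varpi\otimes y)=\sum_a\bigl(xa\otimes a^*\otimes y-x\otimes a^*\otimes ay\bigr), \]
and the $a^*$ are a basis of $K_{N-1}$. So $\ker d_N$ consists of the elements $\sum_ix_i\otimes y_i$ of $\Pi\otimes_\CC\Pi$ such that
\begin{equation}\label{eq:casimir}
\sum_ix_if\otimes y_i=\sum_ix_i\otimes fy_i
\end{equation}
whenever $f$ is an idempotent $e_v$ or an arrow. These generate $\Pi$, so \eqref{eq:casimir} then holds for all $f\in\Pi$. Hence $\ker d_N\cong\Hom_{\Pi^e}(\Pi,\Pi^e)$.

Let $\varepsilon$ be the Frobenius form with Nakayama automorphism $\nu$. Identify $\sum_ix_i\otimes y_i$ with the linear map $h:\Pi\to\Pi$ given by $h(f)=\sum_ix_i\,\varepsilon(y_if)$. Then \eqref{eq:casimir} becomes the condition $h(fg)=h(f)\nu(g)$ for all $f,g$. So $h\mapsto h(1)$ is a bijection $\ker d_N\to\Pi$. It sends $\sum_ixx_i\otimes y_iy$ to $xh(y)=xh(1)\nu(y)$, so it is an isomorphism onto $\Pi_\nu$.

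It follows that $\Omega^{(N+1)t+j}\Pi\cong(\Omega^j\Pi)_{\nu^t}$ for all $t,j\geq0$. For $j=0$ this is isomorphic to $\Pi$ exactly when $\nu^t$ is inner, that is, when $o\mid t$.

Finally let $k\geq2$ and $1\leq j\leq N$. If $(\Omega^j\Pi)_{\nu^t}\cong\Pi$, then applying $-\otimes_\Pi S$ shows that the left module $\Omega^jS$ is semisimple. This module is generated in degree $j$. By Lemma \ref{lem:koszul}, its part of degree $j+1<\ell$ is
\[ (\Pi_1\otimes K_j)/K_{j+1}\cong G(V_{\omega_1+\omega_j}), \]
where $\omega_N=0$. This is nonzero because $k\geq2$, so $\Omega^jS$ is not semisimple. The period is therefore a multiple of $N+1$, and so it equals $(N+1)o$.
\end{proof}

\subsection{Representation-finite algebras}

A finite dimensional algebra $\Lambda$ is \emph{$(N-1)$-representation-finite} if it has global dimension at most $N-1$ and has an $(N-1)$-cluster tilting module. Its \emph{higher preprojective algebra} is the tensor algebra over $\Lambda$ of $\Ext^{N-1}_\Lambda(D\Lambda,\Lambda)$, where $D=\Hom_\CC(-,\CC)$. We write $\Serre=-\otimes^{\mathbf L}_\Lambda D\Lambda$ for the Serre functor of the bounded derived category, and $(1)$ for the grading shift with $L(1)_i=L_{i+1}$.

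\begin{theorem}[{Amiot-Oppermann \cite[Theorem 1.2]{ao}}]\label{thm:ao}
Let $\Gamma$ be a finite dimensional self-injective algebra, graded in non-negative degrees. Suppose that $\Hom_{\Gamma^e}(\Gamma,\Gamma^e)\cong(\Omega^{N+1}\Gamma)(1)$ in the stable category of graded bimodules. Then $\Gamma_0$ is $(N-1)$-representation-finite, and $\Gamma$ is isomorphic as a graded algebra to its higher preprojective algebra.
\end{theorem}

A \emph{cyclic $N$-colouring} of the quiver of $\Pi$ is a function $\col$ from its vertices to $\{0,\ldots,N-1\}$ such that $\col(v)\equiv\col(u)+1\bmod N$ for every arrow from $u$ to $v$.

\begin{theorem}\label{thm:rf}
Given a cyclic $N$-colouring, let $\Lambda$ be the quotient of $\Pi$ by the arrows from colour $N-1$ to colour $0$. Then $\Lambda$ is $(N-1)$-representation-finite, with higher preprojective algebra $\Pi$, and
\[ \Serre^{k+N}\cong[k(N-1)]. \]
\end{theorem}
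\begin{proof}
Give $\Pi$ a new grading, in which $e_u\Pi_ie_v$ has degree $(i+\col(u)-\col(v))/N$. Arrows from colour $N-1$ to colour $0$ have new degree $1$ and all other arrows have new degree $0$, so the degree $0$ part is $\Lambda$. The same formula regrades $P_j$, $D\Pi$ and the tensor powers of $D\Pi$. A bimodule map which is homogeneous of old degree $tN$ is homogeneous of new degree $t$.

The element $\varpi$ has new degree $1$. So the proof of Theorem \ref{thm:periodic} gives $\Hom_{\Pi^e}(\Pi,\Pi^e)\cong(\Omega^{N+1}\Pi)(1)$ in the new grading, and Theorem \ref{thm:ao} gives the first two claims.

For the last claim we follow the method of \cite{g-ser}. The form $\varepsilon$ is supported in old degree $k$ and identifies $D\Pi$ with $\Pi_{\nu^{-1}}$. As $\nu^N=1$, the $N$th tensor power of $D\Pi$ over $\Pi$ is isomorphic to $\Pi(kN)$ in the old grading, and so to $\Pi(k)$ in the new one.

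Put $\Phi=\Serre^{-1}[N-1]$ and $\U=\add\{\Phi^i\Lambda:i\in\ZZ\}$. By \cite{io} we have $\bigoplus_i\Hom(\Lambda,\Phi^i\Lambda)\cong\Pi$ as graded algebras, and $\Serre\,\U=\U$. So $\U$ is equivalent to the category of finitely generated graded projective $\Pi$-modules, with $\Phi$ corresponding to $(1)$. By uniqueness of Serre functors, $\Serre$ corresponds to $-\otimes_\Pi D\Pi$. Hence $\Serre^N\cong\Phi^k$ on $\U$.

In particular, the restriction of $\Serre^{k+N}[-k(N-1)]$ to $\add\Lambda$ is isomorphic to the inclusion. This functor is given by a complex of bimodules. That complex therefore has cohomology only in degree $0$, and by naturality this cohomology is isomorphic to $\Lambda$ as a bimodule. So the functor is isomorphic to the identity.
\end{proof}

\begin{remark}
For $N=2$, Theorem \ref{thm:rf} is the relation $\Serre^h\cong[h-2]$ of \cite{my} for a bipartite Dynkin quiver with Coxeter number $h=k+2$. In general, every module category leads to an algebra $\Lambda$ as in the theorem. Indeed $\Ccat$ is graded by $\ZZ/N$, so it acts on the direct sum of $N$ copies of $\M$ with $X$ shifting the copies cyclically. Each indecomposable summand of this module category has a cyclic $N$-colouring.
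\end{remark}

\begin{remark}
Outside the setting of this section, Theorem \ref{thm:order} gives a bound which is attained, but we have not determined the order of $\nu$ for each individual module category. We have also worked only over $\CC$ and at the roots of unity given by positive integer levels, whereas the results of \cite{bbk} on Dynkin preprojective algebras hold over any field.
\end{remark}

\end{document}
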